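# Optimal error bounds for Solomonoff induction of selected bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a computable pattern of prefix complexity $k$ determines some bits of an otherwise arbitrary sequence. Bauwens and Kuznetsov bounded the total squared error of Solomonoff induction on these bits by an exponential in $k$, and asked whether a polynomial bound holds. We prove the bound $k+O(1)$ and show that the worst case is $(0.8116\ldots+o(1))k$. The worst-case absolute error on $N$ bits is $(\ln 2+o(1))\,k\ln(N/k)$ as $k$ and $N/k$ grow. For the pattern of repeated bits it is $\Theta(\log N)$. The upper bounds extend to patterns that make mistakes and to classifiers with arbitrary running time and label length. Finally, convergence can fail when the selected bits are fair coin flips, which answers a question of Lattimore, Hutter and Gavane. All results hold for every universal semimeasure.

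## 1. Introduction

### 1.1 Setting

Write $\Lambda$ for the empty string and $\log$ for $\log_2$. A *semimeasure* is a function $P\ge0$ on binary strings with $P(\Lambda)\le1$ and $P(x)\ge P(x0)+P(x1)$. Fix any *universal* semimeasure $M$: it is lower semicomputable and dominates every lower semicomputable semimeasure up to a constant factor. Constants may depend on $M$. Solomonoff's prediction is
$$M(b\mid x)=\frac{M(xb)}{M(x0)+M(x1)}.$$
For a string $u$, put $M(u\mid x)=\prod_i M(u_i\mid xu_{<i})$. For a computable object, $K(\cdot)$ is the length of a shortest self-delimiting program for it.

A *pattern* is a partial computable map $f$ from strings to strings. It is consulted at *checkpoints*, which form a tree with root $\Lambda$. Let $x$ be a checkpoint.

- If $f(x)=\Lambda$, the pattern *abstains*. The children of $x$ are $x0$ and $x1$.
- If $f(x)=u\ne\Lambda$, the pattern *predicts* $u$. The children are $xu$, a *hit*, and the strings $xu_{<i}\bar u_i$ for $1\le i\le |u|$, the *misses*.
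- If $f(x)$ is undefined, $x$ has no children.

Let $\omega$ be a finite or infinite sequence. If the $j$-th prediction along $\omega$ is made at $x$ and is a hit, the *error* of $M$ there is
$$e_j=1-M(f(x)\mid x).$$
Otherwise put $e_j=0$. We say that $\omega$ *obeys* $f$ if there are no misses.

A *bit pattern* is a total pattern with $|f(x)|\le1$. The standard example is the repeated-bit pattern $\rho$, which predicts $\omega_{2n}=\omega_{2n-1}$.

Bit patterns are equivalent to the decidable trees used in [BK]. A tree $T$ gives the pattern that predicts $b$ when $xb\in T$ and $x\bar b\notin T$. A bit pattern gives the tree of strings obeying it. Each translation adds $O(1)$ to the complexity. Our upper bounds hold for all patterns, and our lower bounds use only bit patterns.

### 1.2 Previous results

Hutter [H] asked whether Solomonoff induction predicts selected bits. Lattimore, Hutter and Gavane [LHG] proved that $e_j\to0$, using an unpublished theorem of Lempp, Miller, Ng and Turetsky. They left three questions open: the rate of convergence, stochastic patterns, and patterns that abstain by not halting.

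The best previous rates are due to Bauwens and Kuznetsov [BK], building on Andreev and Kumok [AK]. For a program of length $k$, so that $K(f)\le k+O(\log k)$, and fixed $\gamma>1$, they prove:

1. $\sum_j e_j^\gamma=O(k^{2\gamma}2^{\gamma k})$ for bit patterns. They leave open whether a polynomial bound holds.
2. On the first $N$ bits, $\sum_j e_j=O(k^22^k\log^2N\,(\log\log N)^2)$.
3. For one fixed pattern and infinitely many $N$, this sum can be $\Omega(\log N/(\log\log N)^2)$.
4. $\sum_je_j^\gamma=O(k^{1+\gamma}\log^{2\gamma}k)$ for classifiers that run within a fixed computable time bound. They leave open the case of labels of unbounded length.

Kusum [Ku] proves a linear bound, also for stochastic patterns, for a different predictor that uses a reflective oracle. That argument needs the predictor's conditional probabilities to be available to the hypotheses it dominates, which fails for $M$. The stochastic question for $M$ is left open in [Ku] and [WH].

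### 1.3 New results

All our upper bounds follow from one inequality.

**Theorem 1 (product inequality).** Let $\beta\in[0,1)$ be rational. Let $\psi_1,\psi_2,\ldots:[0,1]\to[0,\infty)$ be nondecreasing and uniformly computable, hence continuous, with
$$\int_0^1\frac{\psi_j(u)}{u^2}\,du\le1-\beta\qquad\text{for every }j.$$
If a pattern $f$ has $m<\infty$ misses on $\omega$, then
$$\beta^m\prod_j\bigl(1+\psi_j(e_j)\bigr)\le C\,2^{K(f,\psi,\beta)}.$$
Here $0^0=1$, and $C$ does not depend on $f,\psi,\beta$ or $\omega$.

**Corollary 2.** Let $\gamma>1$ be rational. If $\omega$ obeys $f$, then
$$\sum_je_j^\gamma\le\frac{K(f)}{\log\gamma}+O_\gamma(1),\qquad\text{in particular}\qquad\sum_je_j^2\le K(f)+O(1).$$
With $m$ misses, $\sum_je_j^\gamma=O_\gamma(K(f)+m)$.

This covers online classification. Let $F$ be a partial computable function from strings to strings, and let $\langle\cdot\rangle$ be a computable prefix-free code with a decidable set of codewords. Consider the pattern that predicts $\langle F(x)\rangle$ after an odd number of codewords ending in $\langle x\rangle$, and abstains elsewhere. It has complexity at most $K(F)+O(1)$. So on any sequence $\langle x_1\rangle\langle F(x_1)\rangle\langle x_2\rangle\langle F(x_2)\rangle\cdots$, the squared errors on whole labels sum to at most $K(F)+O(1)$. No bound on running time or label length is needed.

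For a loss function $\varphi$, let $S_\varphi(k)$ be the supremum of $\sum_j\varphi(e_j)$ over bit patterns with $K(f)\le k$ and sequences obeying them.

**Theorem 3 (optimal constants).** Let $\varphi:[0,1]\to[0,\infty)$ be nondecreasing and not identically zero.

(a) If $\varphi$ is computable and $\int_0^1\varphi(u)u^{-2}du<\infty$, then
$$\lim_{k\to\infty}\frac{S_\varphi(k)}k=\frac{\ln2}\lambda,\qquad\text{where }\lambda>0\text{ solves }\int_0^1\frac{e^{\lambda\varphi(u)}-1}{u^2}\,du=1.$$

(b) If $\int_0^1\varphi(u)u^{-2}du=\infty$, then $\sum_j\varphi(e_j)=\infty$ for some infinite sequence obeying $\rho$.

The limit in (a) does not depend on $M$. For $\varphi(u)=u^2$ the equation is $\sum_{n\ge1}\lambda^n/(n!(2n-1))=1$. Thus $\lambda=0.8540\ldots$, and the limit is $0.8116\ldots$.

Let $E(k,m,N)$ be the maximum of $\sum_je_j$ over bit patterns with $K(f)\le k$ and $N$-bit strings with at most $m$ misses.

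**Theorem 4 (absolute error).**

(a) There is $k_0$ such that, uniformly for $k\ge k_0$, $m\ge0$ and $N\ge k+m$,
$$E(k,m,N)=\Theta\Bigl((k+m)\log\frac{2N}{k+m}\Bigr).$$

(b) As $k\to\infty$ and $N/k\to\infty$,
$$E(k,0,N)=(\ln2+o(1))\,k\ln(N/k).$$

**Theorem 5 (a fixed pattern).**

(a) If $\omega$ obeys $f$, then $\sum_je_j/\log(j+1)=O(K(f))$. Hence $\sum_{j\le N}e_j=o(\log N)$ for each fixed such $\omega$.

(b) The maximum of $\sum_je_j$ over $N$-bit strings obeying $\rho$ is $\Theta(\log N)$. For every $g(N)=o(\log N)$, some infinite sequence obeying $\rho$ has $\sum_{j\le N}e_j\ge g(N)$ for infinitely many $N$.

The other two questions of [LHG] have negative answers.

**Theorem 6 (limits).**

(a) There is a fixed sequence $\alpha$ such that, for independent fair bits $\xi_1,\xi_2,\ldots$, almost surely
$$\limsup_{n\to\infty}M(0\mid\alpha_1\xi_1\cdots\alpha_{n-1}\xi_{n-1}\alpha_n)=1.$$

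(b) There are a sequence $\alpha$ and a partial computable $f$ such that $f(\alpha_{<n})$ is defined for infinitely many $n$. For each of these $n$, $f(\alpha_{<n})=\alpha_n$ and $M(\alpha_n\mid\alpha_{<n})<1/2$.

## 2. Preliminaries

We use three standard facts [LV].

- **(F1)** $M$ is positive. It is the pointwise limit of a computable nondecreasing sequence $M_0,M_1,\ldots$ of rational-valued semimeasures.
- **(F2)** If a self-delimiting program of length $\kappa$ lower semicomputes a semimeasure $B$, then $B\le O(2^\kappa)M$.
- **(F3)** On a fixed decidable prefix-free set, $M(x)=O(2^{-K(x)})$. This follows from the coding theorem.

The *envelope* of a function $V\ge0$ on strings is
$$\widehat V(x)=\sup_S\sum_{y\in S}V(y),$$
where $S$ ranges over finite prefix-free sets of strings $y\sqsupseteq x$. It satisfies $\widehat V\ge V$ and $\widehat V(x)\ge\widehat V(x0)+\widehat V(x1)$. If $V$ is lower semicomputable, so is $\widehat V$, uniformly. In that case $\widehat V$ is a lower semicomputable semimeasure as soon as $\widehat V(\Lambda)\le1$.

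## 3. Proof of the product inequality

We construct a semimeasure that is at least $M$ times the product in Theorem 1, and then apply (F2). The product is not monotone in the approximations to $M$, so we must dominate its values at all stages at once. The integral condition ensures that the mass on the misses pays for this. The penalty $\beta$ for a miss is borrowed from the weighted majority algorithm [LW].

**Construction.** Suppose that at checkpoint $x$ the pattern makes its $j$-th prediction, and let $z$ be the hit child. Put
$$a_t=M_t(z),\qquad w_t=\sum_{z'\text{ a miss child of }x}M_t(z').$$
The children are pairwise incomparable, so $a_t+w_t\le M_t(x)$. At stage $t$, give the edges of the checkpoint tree the following factors:

- the hit edge has factor $1+\psi_j\bigl(w_t/(a_t+w_t)\bigr)$, where $0/0=0$;
- each miss edge has factor $\beta$;
- each edge leaving an abstention has factor $1$.

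For a descendant $y$ of $x$, let $\Gamma_t(x,y)$ be the product of the factors on the path from $x$ to $y$. Define
$$V(y)=\sup_tM_t(y)\,\Gamma_t(\Lambda,y)$$
for checkpoints $y$, and $V(y)=0$ elsewhere. The checkpoint tree is computably enumerable, so $V$ is lower semicomputable given $f,\psi,\beta$.

**Claim.** $\widehat V(\Lambda)\le1$.

*Proof.* Fix a finite prefix-free set $S$ of checkpoints and an arbitrary stage $t(y)$ for each $y\in S$. For a checkpoint $x$, put
$$Q_\tau(x)=\sum_{y\in S,\ y\sqsupseteq x,\ t(y)\le\tau}M_{t(y)}(y)\,\Gamma_{t(y)}(x,y).$$
It suffices to prove
$$Q_\tau(x)\le M_\tau(x)\qquad\text{for all }\tau,\tag{1}$$
since we may then take $x=\Lambda$ and $\tau$ large.

Inequality (1) is immediate if $x\in S$ or if no element of $S$ extends $x$. Finitely many checkpoints remain, and we treat them by induction from children to parents. If $f$ abstains at $x$, then
$$Q_\tau(x)=Q_\tau(x0)+Q_\tau(x1)\le M_\tau(x).$$

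Suppose that $f$ predicts at $x$, and use the notation above. Put $w=w_\tau$, $r_t=Q_t(z)$ and $r_{-1}=0$. The sequence $r_t$ is nondecreasing, and $r_t\le a_t$ for every $t$ by induction. Also by induction, the miss children contribute at most $\beta w$ to $Q_\tau(x)$. Grouping the other terms by their stage gives
$$Q_\tau(x)\le\beta w+r_\tau+\sum_{t\le\tau}(r_t-r_{t-1})\,\psi_j\Bigl(\frac{w_t}{a_t+w_t}\Bigr).$$

If $w=0$, the last sum vanishes, because the integral condition forces $\psi_j(0)=0$. If $w>0$, then $w_t/(a_t+w_t)\le w/(r_t+w)$ for $t\le\tau$. The function $r\mapsto\psi_j(w/(r+w))$ is nonincreasing, so the sum is at most
$$\int_0^\infty\psi_j\Bigl(\frac w{r+w}\Bigr)dr=w\int_0^1\frac{\psi_j(u)}{u^2}\,du\le(1-\beta)w.$$
In both cases $Q_\tau(x)\le a_\tau+w_\tau\le M_\tau(x)$. ∎

**Conclusion.** By (F2), every checkpoint $y$ and stage $t$ satisfy
$$M_t(y)\,\Gamma_t(\Lambda,y)\le\widehat V(y)\le C\,2^{K(f,\psi,\beta)}M(y).$$
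Let $t\to\infty$ and divide by $M(y)$. This gives the desired inequality along the path to $y$, with each hit error replaced by $w/(a+w)$, where now $a=\lim a_t$ and $w=\lim w_t$.

For a one-bit prediction, $w/(a+w)$ is exactly the error. For a longer prediction $u$ at $x$, put
$$s_i=a+\sum_{l>i}M(xu_{<l}\bar u_l).$$
Then $M(xu_{\le i})\ge s_i$, so $M(u_i\mid xu_{<i})\ge s_i/s_{i-1}$. Multiplying gives $M(u\mid x)\ge a/(a+w)$, so the error is at most $w/(a+w)$.

Since each $\psi_j$ is nondecreasing, the inequality holds for every checkpoint on $\omega$, and therefore for $\omega$. ∎

## 4. The upper bounds

**Corollary 2.** Take $\beta=0$ and $\psi_j(u)=(\gamma-1)u^\gamma$. By concavity, $\log(1+(\gamma-1)v)\ge v\log\gamma$ for $v\in[0,1]$. Taking logarithms in Theorem 1 gives the first statement. With misses, use $\beta=1/2$ and halve $\psi_j$. ∎

**Theorem 3(a), upper bound.** The function
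$$I(t)=\int_0^1(e^{t\varphi(u)}-1)u^{-2}du$$
is continuous and increases strictly from $0$ to $\infty$, so $\lambda$ is well defined. For rational $0<t<\lambda$, apply Theorem 1 with $\beta=0$ and $\psi_j=e^{t\varphi}-1$. This gives $tS_\varphi(k)\le k\ln2+O_{t,\varphi}(1)$. Divide by $k$, let $k\to\infty$, and then let $t\to\lambda$. ∎

**Theorems 4 and 5, upper bounds.** Fix an integer $s\ge1$ and a rational $a>1$. Let $\beta=1/2$, or $\beta=0$ if $m=0$. Put
$$L_j=a\ln(3+j/s),\qquad\varepsilon_j=e^{-L_j},\qquad\psi_j(u)=\frac{(1-\beta)(u-\varepsilon_j)_+}{L_j}.$$
The integral condition holds because $\int_{\varepsilon_j}^1du/u=L_j$. Comparison with an integral gives $\sum_j\varepsilon_j\le s/(a-1)$. Since $\ln(1+v/L)\ge v/(1+L)$ for $v\in[0,1]$, Theorem 1 yields
$$(1-\beta)\sum_j\frac{(e_j-\varepsilon_j)_+}{1+L_j}\le\bigl(K(f)+m+2\log s+O_a(1)\bigr)\ln2.\tag{2}$$
Consequently,
$$\sum_{j\le N}e_j\le\frac s{a-1}+\frac{1+a\ln(3+N/s)}{1-\beta}\bigl(K(f)+m+2\log s+O_a(1)\bigr)\ln2.\tag{3}$$

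For Theorem 4(a), take $s=k+m$, $a=2$ and $\beta=1/2$ in (3).

For Theorem 4(b), take $s=k$ and $\beta=0$. The upper limit of $E(k,0,N)/(k\ln(N/k))$ is then at most $a\ln2$, for every rational $a>1$.

Taking $s=1$, $a=2$ and $\beta=0$ in (2) gives $\sum_je_j/\log(j+1)=O(K(f))$. Kronecker's lemma gives the rest of Theorem 5(a). The upper bound in Theorem 5(b) follows from the same series bound. ∎

## 5. A general lower-bound construction

The next lemma reduces lower bounds to statements about independent uniform digits. It develops an idea of Andreev and Kumok [AK]: put mass on the wrong outcome first, fill the subtrees of the right outcome one at a time, and leave a subtree when $M$ gives it too much mass. Our version keeps the loss to a factor $1+\eta$ and allows an arbitrary target set of digit vectors.

A *parameter tuple* $\theta=(q,h,R,J,\eta,G)$ consists of integers $1\le h<q$ and $R,J\ge1$, a rational $\eta>0$, and a set $G\subseteq[q]^R$, where $[q]=\{1,\ldots,q\}$. Put $p=|G|/q^R$.

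For $a\in[q]$, let $D(a)$ be the $\lceil\log q\rceil$-bit representation of $a-1$ with every bit doubled. We use three kinds of strings.

- A *level* is a string $D(a)\,0\,b\,D(d)$ with $a,d\in[q]$, where $b=1$ if $d\le h$ and $b=0$ otherwise. We call $d$ its *digit* and $b$ its *test bit*.
- A *segment* is a concatenation of $R$ levels.
- A *header* for $\theta$ is a standard self-delimiting code of $(q,R,\pi)$ with every bit doubled, where $\pi$ is a program that outputs $\theta$. Its length is $O(\log q+\log R+|\pi|)$.

The codes of all triples form a decidable prefix-free set. A total algorithm can therefore read $q$ and $R$ from a header and locate all later test bits. On a header followed by segments, $\rho$ misses exactly at the test bits equal to $1$.

**Lemma 7.** There is a positive integer $C_0$ with the following property. Suppose that $(1+\eta p)^J>C_0$, and let $H$ be a header for $\theta$. Then there is a string consisting of $H$ and between $1$ and $J$ segments such that:

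1. the digit vector of the last segment belongs to $G$;
2. at every level of the last segment with digit $d>h$, the prefix $y$ preceding the test bit satisfies
$$M(1\mid y)\ge\frac h{(1+\eta)d}.$$

*Proof.* **Step 1: scaling.** For every header $H$ of a parameter tuple and all integers $r\ge K(H)$ and $l\ge1$, we run the process described in Step 2. These triples $(H,r,l)$ can be enumerated. The process watches the lower approximations of $P=2^{r+2l}M$ and deposits total mass at most $1$ on strings.

Weight the deposits of process $(H,r,l)$ by $2^{-r-l-1}$. Let $A(x)$ be the total weighted mass that all processes deposit on strings $y\sqsupseteq x$. By Kraft's inequality, $A$ is a lower semicomputable semimeasure. Hence $M\ge cA$ for some $c>0$.

Fix $l$ with $c2^{l-1}\ge1$, and consider the process with $r=K(H)$. For this process, $P(x)$ is at least the mass it deposits at $x$. By (F3), $P(H)\le C_0$ for a constant $C_0$ independent of $H$.

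**Step 2: the process.** Put $v_0=q^{-RJ}$ and $v_j=(1+\eta p)q^Rv_{j-1}$. The process runs $\mathrm{Round}_J(H)$, defined as follows.

$\mathrm{Round}_0(x)$ deposits $v_0$ at $x$ and returns.

For $j\ge1$, $\mathrm{Round}_j(x)$ sets $u_i=q^{R-i}v_{j-1}$ for $i\le R$ and runs $\mathrm{Visit}_1(x)$. Each call of $\mathrm{Round}$ has its own variables $u_i,y_i,d_i$ and its own set of marked strings, initially empty.

For $i\le R$, $\mathrm{Visit}_i(x)$ sets a local counter $a=1$, sets $d_i=0$, and repeats the following $q$ times.

1. Increase $d_i$ by one and set $y_i=xD(a)0$. We call the string $y_i$ an *attempt*.
2. Run $\mathrm{Visit}_{i+1}(y_i\,b\,D(d_i))$, where $b$ is the test bit for the digit $d_i$.
3. If $y_i$ is now marked, increase $a$ by one and reset $d_i=0$.

In a call $\mathrm{Visit}_{R+1}(x)$, we call $x$ a *leaf*, with digit vector $(d_1,\ldots,d_R)$. The call first runs $\mathrm{Round}_{j-1}(x)$. Then, if the digit vector is in $G$ and none of $y_1,\ldots,y_R$ is marked, it waits until it sees
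$$P(y_i)>(1+\eta)d_iu_i\tag{4}$$
for some $i$, and marks that $y_i$. Then it returns.

There are at most $q^{RJ}$ deposits, so their total is at most $1$, as required.

**Step 3: if $\mathrm{Round}_j(x)$ returns, then $P(x)\ge v_j$.** For $j=0$ this follows from Step 1. Let $j\ge1$. A completed call has $q^R$ distinct leaves of equal length. By induction, each has $P$-value at least $v_{j-1}$.

Suppose an attempt $y_i$ is marked when its digit is $d_i$. Its current subcall is completed, and no later subcall uses this attempt. So exactly $d_iq^{R-i}$ leaves extend it. By (4), $P(y_i)$ exceeds $(1+\eta)v_{j-1}$ times this number.

Call a leaf *free* if it extends no marked attempt at the end of the call. Free leaves have digit vectors outside $G$. They also have distinct digit vectors. Indeed, each call of $\mathrm{Visit}$ has at most one unmarked attempt, so the digits determine a free leaf level by level. Therefore at least $|G|$ leaves are not free.

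The free leaves and the prefix-minimal marked attempts form a prefix-free set. Summing $P$ over it gives
$$P(x)\ge v_{j-1}(q^R+\eta|G|)=v_j.$$

**Step 4: the process waits forever.** We have $v_J=(1+\eta p)^J>C_0\ge P(H)$, so $\mathrm{Round}_J(H)$ does not return. All loops are finite, so the process waits forever at some leaf of some call of $\mathrm{Round}$.

This leaf consists of $H$ and between $1$ and $J$ segments, and its last digit vector is in $G$. Since (4) is never seen, $P(y_i)\le(1+\eta)d_iu_i$ for every $i$.

If $d_i>h$, the subcalls of attempt $y_i$ with digits $1,\ldots,h$ have returned. Their $hq^{R-i}$ leaves extend $y_i1$, so Step 3 gives $P(y_i1)\ge hu_i$. Thus
$$M(1\mid y_i)\ge\frac{P(y_i1)}{P(y_i)}\ge\frac h{(1+\eta)d_i}.\qquad∎$$

By Bernoulli's inequality, $J=\lceil C_0/(\eta p)\rceil$ always suffices when $p>0$.

## 6. The lower bounds

### 6.1 Theorem 3(a)

We use the exponential change of measure from Cramér's theorem. Fix $\lambda'>\lambda$. Then
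$$\int_1^\infty\bigl(e^{\lambda'\varphi(1/v)}-1\bigr)dv=I(\lambda')>1.$$
Truncate this integral and approximate it by a Riemann sum of mesh $1/h$. By continuity of $\varphi$, there are integers $h<q$, a rational $\eta>0$, and rationals $X(d)$ for $h<d\le q$, such that
$$0\le X(d)\le\varphi\Bigl(\frac h{(1+\eta)d}\Bigr),\qquad\sum_{d=h+1}^q\bigl(e^{\lambda'X(d)}-1\bigr)>h.$$
The sum $\sum_{d>h}e^{tX(d)}/q$ is below $1$ at $t=0$ and above $1$ at $t=\lambda'$. So for some $t\in(0,\lambda')$, the numbers $\nu(d)=e^{tX(d)}/q$ form a probability distribution on $\{h+1,\ldots,q\}$.

Let $\mu>0$ be the mean of $X$ under $\nu$. Fix rationals $0<\mu_-<\mu<\mu_+$, and let
$$G=\Bigl\{d\in\{h+1,\ldots,q\}^R:\ \mu_-R\le\sum_iX(d_i)\le\mu_+R\Bigr\}.$$
For large $R$, the law of large numbers gives $\nu^R(G)\ge1/2$. Hence $p\ge\frac12e^{-\lambda'\mu_+R}$.

Apply Lemma 7 with $J=\lceil C_0/(\eta p)\rceil$, and let $j\le J$ be the number of segments obtained. Let $f$ read the header, predict $0$ at the test bits of segment $j$, and abstain elsewhere. This is a bit pattern with
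$$K(f)\le K(j)+O(1)\le\frac{\lambda'\mu_+R}{\ln2}+O(\log R).$$
The string obeys $f$, and its total loss is at least $\mu_-R$.

For each large $k$, choose the largest $R$ for which this complexity bound is at most $k$. We get
$$\liminf_{k\to\infty}\frac{S_\varphi(k)}k\ge\frac{\mu_-}{\mu_+}\cdot\frac{\ln2}{\lambda'}.$$
Let $\mu_\pm\to\mu$, and then $\lambda'\to\lambda$. ∎

### 6.2 Theorems 3(b), 4(a) and 5(b)

In this subsection $h=1$, $J=1$ and $\eta=32C_0$. Lemma 7 then applies whenever $p\ge1/32$.

Call a block of $q$ digits *regular* if no digit equals $1$ and, for every $r\le q$, its $r$-th smallest digit is at most $5r$.

A uniformly random block is regular with probability at least $1/8$. To see this, note that it avoids $1$ with probability $(1-1/q)^q\ge1/4$, and condition on that event. If $5r<q$, the number $Y$ of digits at most $5r$ is binomial with mean at least $4r$. Hence
$$\Pr(Y<r)\le2^r\,\mathbb E\,2^{-Y}\le(2e^{-2})^r.$$
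These bounds sum to less than $1/2$.

In a regular block of the segment given by Lemma 7, all test bits are $0$. The $r$-th largest error at these bits is at least $c/r$, where $c=1/(5(1+\eta))$. These errors therefore sum to at least $c\ln q$.

**Theorems 3(b) and 5(b).** Take $R=q$, and let $G$ be the set of regular blocks. The header can be chosen of length $O(\log q)$. We obtain:

> $(*)$ For every $q\ge2$, there is a string of even length $O(q^2)$ that obeys $\rho$ and whose $r$-th largest error is at least $c/r$ for all $r\le q$.

Taking $q=\Theta(\sqrt N)$ and padding with zeros gives the $\Omega(\log N)$ bound.

For a fixed string $x$, the function $z\mapsto M(xz)$ is again a universal semimeasure. Apply $(*)$ to it. Thus every even-length $x$ obeying $\rho$ has extensions as in $(*)$, with constants depending on $x$ but not on $q$.

If $g(N)=o(\log N)$, then for large $q$ such an extension has total error above $g(N)$, where $N$ is its number of predictions. If $\int_0^1\varphi(u)u^{-2}du=\infty$, then $\sum_r\varphi(c/r)=\infty$ for every $c\in(0,1]$, so for large $q$ the extension adds at least $1$ to the $\varphi$-loss. Repeating either kind of extension gives the required infinite sequence. ∎

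**Theorem 4(a).** Take $R=nq$ and divide the digits into $n$ blocks. Let $G$ consist of the vectors with at least $n/16$ regular blocks and at most $32n$ digits equal to $1$.

The expected fraction of regular blocks is at least $1/8$, so the first condition has probability at least $1/16$. By Markov's inequality, the second fails with probability at most $1/32$. Thus $p\ge1/32$.

Lemma 7 gives a string of length at most $c_1nq^2$, for a constant $c_1$. Each of the following two patterns has total error $\Omega(n\log q)$ on it:

- the pattern that predicts $0$ at the test bits of the regular blocks only, which has no misses and has complexity at most $2n+O(1)$, since an $n$-bit mask describes it;
- the pattern $\rho$, which has constant complexity and at most $32n$ misses.

Put $s=k+m$ and $c_2=\max(64,9c_1)$, and choose
$$n=\lfloor s/c_2\rfloor,\qquad q=\bigl\lceil2\sqrt{N/s}\,\bigr\rceil.$$
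For large enough $k_0$ we have $n\ge1$. The length is at most $N$, and we pad with zeros. If $k\ge m$, the first pattern has complexity at most $k$. If $m>k$, the second has at most $m$ misses. In both cases the error is $\Omega(s\log(2N/s))$. ∎

### 6.3 Theorem 4(b)

Fix a rational $\delta\in(0,1/2)$, and put $h=1$ and $\eta=\delta$. Choose an integer $\tau$ so large that, with $W=\lceil\tau e^\tau\rceil$,
$$e^{-\tau}<\delta/2\qquad\text{and}\qquad\ln(W+1)\le(1+\delta)\tau.$$

Call a block of $\tau q$ digits *rich* if it avoids $1$ and satisfies $\sum_i1/d_i\ge(1-\delta)\tau\lfloor\ln q\rfloor$. Conditioned on avoiding $1$, this sum has mean at least $\tau(\ln q-1)$ and variance at most $2\tau$. By Chebyshev's inequality, the probability that a block is rich tends to $e^{-\tau}$ as $q\to\infty$.

A *group* consists of $W$ blocks. Since $(1-e^{-\tau})^W\le e^{-\tau}$, for large $q$ a group has no rich block with probability at most $\delta/2$.

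Take $n$ groups, so that $R=nW\tau q$. Let $G$ be the set of vectors in which at least $(1-\delta)n$ groups contain a rich block. Markov's inequality gives $p\ge1/2$, so Lemma 7 applies with $J=O_\delta(1)$. The resulting string has length $O_\delta(nq\log q)$.

In its last segment, select one rich block from every group that has one. Let $f$ predict $0$ at the test bits of the selected blocks and abstain elsewhere. Each group requires one of $W+1$ choices, and $q$ is read from the header. So the string obeys $f$, and
$$K(f)\le n\log(W+1)+O_\delta(\log(n+1)),\qquad\sum_je_j\ge\frac{(1-\delta)^2}{1+\delta}\,n\tau\lfloor\ln q\rfloor.$$

Choose
$$n=\Bigl\lfloor\frac{k\ln2}{(1+2\delta)\tau}\Bigr\rfloor,\qquad q=\lfloor(N/k)^{1-\delta}\rfloor.$$
For large $k$ and $N/k$, we have $K(f)\le k$ and the length is at most $N$. After padding, we conclude that
$$\liminf\frac{E(k,0,N)}{k\ln(N/k)}\ge\frac{(1-\delta)^3\ln2}{(1+\delta)(1+2\delta)}.$$
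Let $\delta\to0$. ∎

## 7. Proof of Theorem 6

### 7.1 Fair coins

We pay mass in advance to one outcome of the coins and reuse that mass later. Hutter and Muchnik [HM] used a related asymmetry to show that some universal semimeasure fails to converge on some Martin-Löf random sequence.

For $|x|=n$, write $x\oplus b=x_1b_1\cdots x_nb_n$. Define
$$Z(x)=2^{|x|}M(x\oplus\xi),\qquad P(x)=\exp\mathbb E\ln Z(x).$$
Then $P$ is lower semicomputable and $P(\Lambda)\le1$. The semimeasure inequality for $M$ gives
$$Z(x)\ge\sum_{i\in\{0,1\}}\mathbb E\bigl[Z(xi)\mid\xi_{\le|x|}\bigr].$$
The geometric mean is superadditive, and it is at most the arithmetic mean. Hence $P(x)\ge P(x0)+P(x1)$, and $P$ is a semimeasure.

**Requests.** Fix $\ell\ge2$ and put $\sigma=2^{-\ell}$. A *request* is a pair $(y,u)$ of a string and a positive rational. A finite set of requests with distinct strings $y$ defines a function $V$ by
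$$V\bigl((y\oplus b)0^{2\ell}\bigr)=2^{-|y|}u\qquad\text{for all }b\in\{0,1\}^{|y|},$$
and $V=0$ elsewhere. The *cost* of the set is $\widehat V(\Lambda)$. Cost is monotone and subadditive. If all requested strings extend $z$, then by symmetry $\widehat V(z\oplus b)$ equals $2^{-|z|}$ times the cost, for every $b$.

**The procedure.** For an integer $s\ge0$ and positive rationals $v,\varepsilon$, the procedure $\mathrm{Fill}(x,s,v,\varepsilon)$ acts as follows.

1. If $v\le\varepsilon$, return. Otherwise, if $s=0$, run forever.
2. Put $y=x0$ and $u=\sigma v$, and issue the request $(y,u)$. Run $\mathrm{Fill}(y0^\ell0,s-1,u,\sigma\varepsilon/2)$, and in parallel watch for $P(y)>2u$.
3. If the subcall returns first, stop watching and continue with $\mathrm{Fill}(y0^\ell1,s,v-u,(1-\sigma/2)\varepsilon)$.
4. If the inequality is seen first, abort the subcall, keeping its requests, and continue with $\mathrm{Fill}(x1,s,v-2u,\varepsilon)$.

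The procedure returns when its continuation returns. The subcall decreases $s$. Each continuation keeps $s$ and multiplies $v/\varepsilon$ by at most $(1-\sigma)/(1-\sigma/2)<1$. So the recursion is well founded, and we prove the following by induction on it.

- **(i)** The call issues finitely many requests, at distinct extensions of $x$, of total cost at most $v$.
- **(ii)** If it returns, then $P(x)\ge v-\varepsilon$.
- **(iii)** If it does not return, it issues requests $(y_1,u_1),\ldots,(y_s,u_s)$ with $P(y_i)\le2u_i$ for all $i$ and $y_i0^\ell\sqsubseteq y_{i+1}$ for $i<s$.

All three statements are trivial for a call that does not get past step 1.

For (i), if step 3 is not taken, the cost is at most $u+u+(v-2u)=v$. If step 3 is taken, the requests of the two recursive calls extend $y0^\ell$ and together cost at most $v$. Their envelope is therefore at most $2^{-|y|-\ell}v=2^{-|y|}u$ at each of the $2^{|y|+\ell}$ strings $(y0^\ell)\oplus b$. The request $(y,u)$ asks for exactly this value at some of the same strings. Adding it preserves the bound at each of them, so the cost is still at most $v$.

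For (ii), step 3 gives
$$P(x)\ge(u-\sigma\varepsilon/2)+\bigl(v-u-(1-\sigma/2)\varepsilon\bigr)=v-\varepsilon.$$
Step 4 gives $P(x)\ge2u+(v-2u-\varepsilon)=v-\varepsilon$.

For (iii), if a continuation runs forever, it supplies all $s$ requests. Otherwise the subcall runs forever and $P(y)\le2u$. In that case, prepend $(y,u)$ to the $s-1$ requests supplied by the subcall.

**One extension.** Fix $x$ and put $s=4^\ell$. The call $\mathrm{Fill}(x,s,3,1)$ cannot return, because $P(x)\le1$. Let $(y_i,u_i)$ be the requests given by (iii), and put $x'=y_s0^\ell$.

Mix the envelopes of these calls over all $\ell\ge2$, with weights $1/(3\ell^2)$. By (i) and universality, there is $c_x>0$, independent of $\ell$, such that
$$2^{|y_i|}M\bigl((y_i\oplus b)0^{2\ell}\bigr)\ge c_x\ell^{-2}u_i\qquad\text{for all }i\text{ and }b.$$
Since $P(y_i)\le2u_i$, the nonnegative random variables
$$\Delta_i=\ln\frac{M(y_i\oplus\xi)}{M((y_i\oplus\xi)0^{2\ell})}$$
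satisfy $\mathbb E\Delta_i\le\ln(2\ell^2/c_x)$.

Call $i$ *ready* if $\Delta_i\le\sqrt\ell$. By two applications of Markov's inequality, at least $s/2$ indices are ready with probability $1-o(1)$ as $\ell\to\infty$.

Whether $i$ is ready depends only on the first $|y_i|$ coins. Given these coins, the next $\ell$ coins are all zero with probability $2^{-\ell}$. These blocks of $\ell$ coins are disjoint and ordered by $i$. So the probability that at least $s/2$ indices are ready and none of them has an all-zero block is at most $(1-2^{-\ell})^{s/2}=o(1)$.

Suppose that a ready index $i$ has an all-zero block. Then $x'\oplus\xi$ extends $(y_i\oplus\xi)0^{2\ell}$. Over these $2\ell$ bits, the ratios $M(z0)/M(z)$ are at most $1$ and have product at least $e^{-\sqrt\ell}$. Hence at one of the $\ell$ coin positions,
$$M(0\mid z)\ge M(z0)/M(z)\ge e^{-1/\sqrt\ell}.$$

**Iteration.** Taking $\ell$ large, we see that for every $x$ and $n$ there is a fixed proper extension $x'$ with the following property. With probability at least $1-2^{-n}$, some new coin position has $M(0\mid z)\ge1-2^{-n}$. Build $\alpha$ by taking such extensions for $n=1,2,\ldots$. The Borel–Cantelli lemma proves part (a). ∎

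### 7.2 Abstaining by not halting

We use the sequence of [HM]. Put $\alpha_n=1$ if $M(\alpha_{<n}0)>2^{-n}$, and $\alpha_n=0$ otherwise. By induction, $M(\alpha_{\le n})\le2^{-n}$. So $\alpha$ is not computable, and in particular it contains infinitely many ones.

Let $f(x)=1$ if $M(x0)>2^{-|x|-1}$, and leave $f(x)$ undefined otherwise. This function is partial computable, and $f(\alpha_{<n})$ is defined exactly when $\alpha_n=1$. At these positions,
$$M(\alpha_{<n}1)<2^{-n}<M(\alpha_{<n}0),$$
which proves part (b). ∎
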